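# The second-order strong law for branching Brownian motion among mild Poissonian obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known strong law for the mass of branching Brownian motion among mild obstacles is $\log N_t=\beta_2t-(c(d,\nu)+o(1))\,t(\log t)^{-2/d}$. We determine the next term. For $d\ge2$ it is almost surely a constant times $t(\log t)^{-3/d}$. The constant is a surface free energy, and it depends strictly on the branching rate inside the obstacles. For $d=1$ the next term has order $t\log\log t/(\log t)^3$ and oscillates between explicit limits.

## 1. Introduction and results

Let $\Pi$ be a Poisson process of intensity $\nu$ in $\mathbb R^d$, and let $K=\bigcup_{x\in\Pi}\bar B(x,a)$. A dyadic branching Brownian motion starts with one particle at $0$. It branches at rate $\beta_2$ off $K$ and at rate $\beta_1\in[0,\beta_2)$ on $K$. Let $N_t$ be its total mass and $E^\omega N_t$ the quenched mean. "Almost surely" means quenched almost surely, in almost every environment.

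Let $\omega_d$ be the volume of the unit ball and $\lambda_d$ its principal Dirichlet eigenvalue for $-\frac12\Delta$. Put
$$b=\beta_2-\beta_1,\qquad R_0=\Big(\frac d{\nu\omega_d}\Big)^{1/d},\qquad c(d,\nu)=\frac{\lambda_d}{R_0^2},\qquad \Xi_t=\frac{\log N_t}t-\beta_2+\frac{c(d,\nu)}{(\log t)^{2/d}}.$$

### Previous results

Engländer [E] proved that $(\log t)^{2/d}\,\Xi_t\to0$ in probability when $\beta_1>0$. Öz [O1] proved almost sure convergence and allowed $\beta_1=0$. He noted that $\beta_1$ and $a$ do not appear in this law, and that no lower-order correction was known even for $E^\omega N_t$. Later papers [O2, B] prove laws of the same order for other trapping rules.

For the underlying one-particle problem, Sznitman [S, Ch. 4] confines the principal eigenvalue in $(-t,t)^d$ between $c(d,\nu)(\log t)^{-2/d}-(\log t)^{-(2+\chi)/d}$ and $c(d,\nu)(\log t)^{-2/d}+C(\log t)^{-3/d}$, for some small $\chi>0$. Corrections of surface order in trapping problems were predicted nonrigorously by Lubensky [L]. In the annealed lattice model, Ding, Fukushima, Sun and Xu [DFSX] bounded the boundary of the range by surface order up to logarithms. I know of no earlier identification of the second-order term for $d\ge2$, for either $N_t$ or its mean.

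### The surface constant

For a point set $\xi$, let $V_\xi=b\,\mathbf 1\{\operatorname{dist}(\cdot,\xi)\le a\}$, and let $V=V_\Pi$. Let $d\ge2$ and write $x=(x',z)\in\mathbb R^{d-1}\times\mathbb R$. For $L>2a$ set
$$p=\sqrt{2\nu},\qquad \phi=p(z-a)_+,\qquad Q_L=(-\tfrac L2,\tfrac L2)^d,\qquad \Pi_L=\Pi\cap(Q_L\cup\{z<0\}).$$
Define
$$H_L=\min_{f\in\phi+H^1_0(Q_L)}\Big\{\frac12\int_{Q_L}\big(|\nabla f|^2-|\nabla\phi|^2\big)+\int_{\mathbb R^d}V_{\Pi_L}f^2\Big\},$$
$$Z_L=e^{\nu L^d/2}\,\mathbb E\,e^{-H_L},\qquad \kappa=-a+\frac1\nu\sup_{L>2a}\frac{\log Z_L}{(L+4a)^{d-1}}.\tag{1}$$
Each $H_L$ is a bounded random variable. It is nonpositive when the upper half of $Q_L$ is *empty*, that is, contains no point of $\Pi$. Hence $Z_L\ge1$ and $\kappa\ge-a$.

### New results

**Theorem 1.** *Let $d\ge2$. Then $\kappa$ is finite, and almost surely*
$$\lim_{t\to\infty}(\log t)^{3/d}\,\Xi_t=\frac{2\lambda_d\,\kappa}{R_0^3}.$$
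*The same holds with $E^\omega N_t$ in place of $N_t$. The constant $\kappa$ is strictly decreasing in $b=\beta_2-\beta_1$, and*
$$\kappa\ge\big(2b(1-e^{-\nu\omega_da^d})\big)^{-1/2}-a.\tag{2}$$

In particular, for given $d,\nu,a$, the limit is nonzero for all but at most one value of $b$.

**Theorem 2.** *Let $d=1$. Almost surely,*
$$\liminf_{t\to\infty}\frac{(\log t)^3}{\log\log t}\,\Xi_t=-3\pi^2\nu^2,\qquad \limsup_{t\to\infty}\frac{(\log t)^3}{\log\log t}\,\Xi_t=-2\pi^2\nu^2.$$

The main work is a Lifshitz tail that is exact to surface order. Let $\mathcal E(f)=\int(\frac12|\nabla f|^2+Vf^2)$, and let $\lambda(D)$ be its principal eigenvalue on $D$, with Dirichlet conditions if $D$ has a boundary. Write
$$B_r=B(0,r),\qquad \mu_r=\lambda_d/r^2,\qquad v=\omega_dR^d,\qquad S=d\omega_dR^{d-1}.$$

**Theorem 3.** *Let $d\ge2$. Let $\mathbb T=(\mathbb R/\Lambda\mathbb Z)^d$ carry a Poisson process of intensity $\nu$, where $\Lambda\in[R^{d+3},R^{d+5}]$ is a power of two. As $R\to\infty$, both $\log\mathbb P(\lambda(B_{2R})\le\mu_R)$ and $\log\mathbb P(\lambda(\mathbb T)\le\mu_R)$ equal*
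$$-\nu v+\nu\kappa S+o(S).$$

Since $\lambda(\mathbb T)\le\lambda(B_{2R})$, it suffices to prove the lower bound for the ball (§2) and the upper bound for the torus (§§3–4). Sections 5 and 6 deduce Theorems 1 and 2.

### Tools and credit

Comparing an interface with flat cell problems is an idea from the theory of the Wulff crystal [C]. The passage from a Lifshitz tail to quenched asymptotics is classical [S, F]. The strategy in §6 of first growing and then moving to a good region is from [E].

Besides textbook facts, we use one external result.

**Fusco–Julin inequality [FJ].** *Let $E\subset\mathbb R^d$, $d\ge2$, have finite perimeter, outer normal $n_E$, and volume $|B_r|$. There is $y\in\mathbb R^d$ such that*
$$\Big(\frac{|E\triangle B(y,r)|}{r^d}\Big)^2+\frac1{r^{d-1}}\int_{\partial^*E}\Big|n_E-\frac{x-y}{|x-y|}\Big|^2\le C_d\,\frac{\operatorname{Per}E-\operatorname{Per}B_r}{r^{d-1}}.$$

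Let $\psi_r\ge0$ be the Dirichlet ground state of the Laplacian in $B_r$, normalised to have boundary slope $p$ and extended by zero. The Green and Rellich identities give
$$\mu_R\|\psi_R\|_1=pS/2,\qquad \mu_R\|\psi_R\|_2^2=\nu RS/2.\tag{3}$$

A *patch of size $\alpha$* is the radial projection onto $\mathbb S^{d-1}$ of a $(d-1)$-cube of side $\alpha$ that is tangent to the sphere at its centre $\theta_0$. For each small $\alpha$, fix a family of $(1+o(1))|\mathbb S^{d-1}|\alpha^{1-d}$ disjoint patches. Such families are obtained by exhausting the sphere by small, nearly flat pieces and using a slightly enlarged grid in each.

A *cell of side $L$ at radius $r$* over a patch is the cube $Q$ centred at $r\theta_0$ and aligned with the tangent cube. We give it coordinates $(x',z)$ centred at $r\theta_0$, with $z$-axis $e_Q=-\theta_0$. It lies in the cone over the patch if $L\le\alpha(r-L/2)$.

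## 2. The lower bound in Theorem 3

Fix $L>2a$ and $\varepsilon>0$. Set
$$\bar H=\frac{\mathbb E[H_Le^{-H_L}]}{\mathbb Ee^{-H_L}},\qquad \tau=\frac{\bar H}{\nu(L+4a)^{d-1}},\qquad r=R+\tau+\varepsilon.$$
Over the patches of size $(L+4a)/R$, place cells $Q$ of side $L$ at radius $r+a$. Their number is $\mathcal N\sim S/(L+4a)^{d-1}$. The concentric cubes $Q^+$ of side $L+3a$ are disjoint.

Let $H_Q$ be the copy of $H_L$ in the coordinates of $Q$, with profile $\phi_Q$ and minimiser $f_Q$. It depends only on the points in $G_Q=Q\cup(Q^+\cap\{z<0\})$, so the $H_Q$ are independent. Tilting each by $e^{-H_Q}$ and applying Chebyshev's inequality gives
$$\mathbb P\Big(\sum H_Q\le\mathcal N\bar H+\mathcal N^{2/3}\Big)\ge(\mathbb Ee^{-H_L})^{\mathcal N}e^{\nu\tau S-o(S)}.\tag{4}$$
Independently, require that $O=(B_{r+a}\cup\bigcup Q^+)\setminus\bigcup G_Q$ be empty. Its volume is
$$|O|=v+(\tau+\varepsilon+a)S-\mathcal NL^d/2+o(S).$$

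Consider the test function $\Psi=\psi_r+\sum_Q(f_Q-\phi_Q)$. Suppose $\Psi(x)\ne0$ and $|x-x_0|\le a$ for some $x_0\in\Pi$. If $x$ lies in a cell $Q$, then $x_0\in G_Q$. Otherwise $x\in B_r$, so $x_0$ lies in some cell $Q$ and $x\in Q^+$. Therefore
$$\int V\Psi^2\le\sum_Q\int_{Q^+}V_{\Pi\cap G_Q}\Psi^2.$$
Uniformly in $Q$, we have $\psi_r-\phi_Q\to0$ in $H^1(Q^+)$, and $f_Q$ is bounded in that space by a deterministic constant. Hence
$$\mathcal E(\Psi)\le\mu_r\|\psi_r\|_2^2+\sum H_Q+o(S),\qquad \|\Psi\|_2^2=\|\psi_r\|_2^2+O(S).$$
On the event in (4), identity (3) now gives
$$\lambda(B_{2R})\le\mu_r\big(1+(2\tau+o(1))/R\big)\le\mu_R.$$
Consequently
$$\log\mathbb P(\lambda(B_{2R})\le\mu_R)\ge-\nu v-\nu(a+\varepsilon)S+\mathcal N\log Z_L-o(S).$$
Letting $\varepsilon\to0$ and taking the supremum over $L$ gives
$$\liminf_{R\to\infty}S^{-1}\big(\log\mathbb P(\lambda(B_{2R})\le\mu_R)+\nu v\big)\ge\nu\kappa.\tag{5}$$

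## 3. Coarse structure of a low-energy ground state

In §§3–4 we work on the event $\lambda:=\lambda(\mathbb T)\le\mu_R$. Let $\psi>0$ be the ground state, normalised by $\|\psi\|_2=\|\psi_R\|_2\asymp R^{1+d/2}$. It is of class $C^1$. Fix $m\in(0,1]$ and set
$$U=\{\psi>m\},\qquad u=(\psi-m)_+.$$
Constants $c,C$ may depend on $d,\nu,a,b,m$. All error terms are uniform in the configuration, and $R$ is large.

Testing $\frac12\Delta\psi=(V-\lambda)\psi$ against $1$, and against $f=\min\{(\psi-s)_+,s'\}$ with $s\ge0$ and $0<s'\le\infty$, gives
$$\int V\psi=\lambda\int\psi,\qquad \mathcal E(f)\le\lambda\int\psi f\le s'\int V\psi.\tag{6}$$
Harnack's inequality gives $\psi(x)\le Ce^{C|x-y|}\psi(y)$. For a cube $D$, let $kD$ denote its concentric dilate. If a dyadic cube $D$ of side $\ell\ge1$ contains $x\in\Pi$, then
$$\sup_{3D}\psi\le Ce^{C\ell}\int_{D\cap B(x,a)}V\psi.\tag{7}$$

A *tree* is a family of dyadic cubes of $\mathbb T$ that contains $\mathbb T$ and is closed under taking parents.

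**Coding bound.** At most $e^{Cn}$ sets are unions of children of members of some tree with at most $n$ members. Indeed, traverse the tree and label each child as "in the tree", "selected" or "not selected", selecting only maximal cubes of the union.

**Proposition 4.** *There is an event $\mathcal G\subset\{\lambda\le\mu_R\}$ with*
$$\mathbb P(\{\lambda\le\mu_R\}\setminus\mathcal G)\le e^{-\nu v-(\nu a+1)S},\qquad \mathbb P(\mathcal G)\le e^{-\nu v+CS},$$
*on which the following hold.*

*(a) $|U|\le v+CS$ and $\int_K\psi^2\ge cS$.*

*(b) For each fixed large $\ell$, at most $C\ell^{-1/3}S$ dyadic cubes of side at least $\ell$ meet both $U$ and $\Pi$.*

*(c) $\int V\psi\le(1+CR^{-1/2})\,pS/2$, and for $m\le s\le\sqrt R$,*
$$|\{\psi>s\}|\ge v-(1+CR^{-1/2})\,sS/p.$$

Together with (5), this shows that $\kappa<\infty$.

**Proof.**

*Step 1: preliminary bounds.* Take a power of two $\ell_1\asymp(\log R)^{2/3}$, so that $\ell_1^d\gg\log R$. The probability of finding $k=\lceil3v/\ell_1^d\rceil$ empty dyadic $\ell_1$-cubes is at most $\Lambda^{dk}e^{-3\nu v}\le e^{-2\nu v}$. Discard this event.

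Let $I=\int\psi$. By (6) and (7), the nonempty $\ell_1$-cubes contribute at most $R^{o(1)}\lambda I$ to $I$. The empty ones contribute at most $CR^{d/2}\|\psi\|_2$. It follows that
$$I\le CR^{d+1},\qquad \int V\psi\le CS,\qquad \int_{U^c}\psi\le CR^d.\tag{8}$$

By Harnack's inequality, at most $CR^{d+1}$ unit dyadic cubes meet $\bar U$. So in each coordinate direction some slab of width $cR^2$ misses $\bar U$. Cutting the torus along the middle of these slabs, we regard the $10R$-neighbourhood of $U$ as a subset of $\mathbb R^d$.

Let $m\le s\le\sqrt R$ and $f=(\psi-s)_+$. Then $\mathcal E(f)\le\mu_R(\|f\|_2^2+sI)$ and $\|f\|_2^2\ge\|\psi\|_2^2-2sI$. The Faber–Krahn inequality gives
$$|\{\psi>s\}|\ge v\Big(1+\frac{sI}{\|f\|_2^2}\Big)^{-d/2}\ge v-\frac{RS}2\cdot\frac{sI}{\|\psi\|_2^2-2sI}\ge v-CsS.\tag{9}$$

*Step 2: counting boundary cubes.* Let $U^+$ be the union of the components of $\{\psi>m/2\}$ that meet $U$. Each has diameter at least $cR$. Indeed, on a component contained in a ball of radius $\rho$, the maximum principle gives $\max\psi\le m/2+d^{-1}\mu_R\rho^2\max\psi$.

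Call a dyadic cube $D$ *near* if $3D$ meets $U^+$. Call it *mixed* if it is near and nonempty. Let $n_\ell$ be the number of mixed cubes of side $\ell$.

Let $\ell_0$ be a large power of two. Until it is fixed, constants do not depend on it. Let $\hat U$ be the union of the near $\ell_0$-cubes, and put $\Gamma=|\hat U|-v$. Since $\hat U$ contains the $\ell_0$-neighbourhood of $U$, (9) and the Brunn–Minkowski inequality give
$$\Gamma\ge(\ell_0-C)S\ge\ell_0S/2.\tag{10}$$

We claim that
$$n_\ell\le C(\ell^{-1/3}S+\Gamma/\ell)\qquad\text{for }\ell_0\le\ell\le R^{2/3}.$$
Put $s=\sqrt\ell$ and divide the mixed $\ell$-cubes $D$ into two classes.

First suppose $\sup_{5D}\psi>s$, and let $f=\min(\psi,s)$. By Harnack's inequality, $f\ge cs$ on some ball of radius $a$ centred in $5D$. On an obstacle $B$ centred in $D$, the mean of $f$ is at most $C(\int_BVf^2)^{1/2}$. Poincaré's inequality shows that the means of $f$ on concentric balls of radii $r$ and $2r$ differ by at most $Cr^{1-d/2}$ times the $L^2$ norm of $\nabla f$ on the larger ball. Since $d\ge2$, chaining over $O(\log\ell)$ scales shows that $f$ has energy at least $cs^2/\log^2\ell$ in a fixed dilate of $D$. But $\mathcal E(f)\le CsS$ by (6) and (8). So this class has at most $CS\ell^{-1/2}\log^2\ell$ cubes.

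Now suppose $\psi\le s$ on $5D$. A component of $U^+$ crosses $5D\setminus3D$, so $|\hat U\cap5D|\ge\ell$. By (9), $|\hat U\cap\{\psi\le s\}|\le\Gamma+CsS$. So this class has at most $C(\Gamma+sS)/\ell$ cubes. The claim follows.

Let $\ell_*$ be the largest power of two below $R^{2/3}$. An $\ell_*$-cube meeting $U^+$ is mixed or empty, and by Step 1 at most $CR^{d/3}$ are empty. Thus each of the $O(\log R)$ larger scales has $n_\ell\le C(n_{\ell_*}+R^{d/3})$. For fixed $\ell\ge\ell_0$ we conclude that
$$\sum_{\ell'\ge\ell}n_{\ell'}\le C(\ell^{-1/3}S+\Gamma/\ell).\tag{11}$$

*Step 3: a union bound.* The mixed cubes of side at least $\ell_0$ form a tree. By (10) and (11), it has at most $C\Gamma/\ell_0$ members. Let $A$ be the union of those maximal non-mixed cubes of side at least $\ell_0$ that are near. Then $A$ is empty, and
$$|A|\ge v+\Gamma-\ell_0^dn_{\ell_0}.$$
By the coding bound, the event $\ell_0^dn_{\ell_0}\le\Gamma/2$ has probability at most
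$$\sum_{k\ge\ell_0S/2-1}e^{C(k+1)/\ell_0}e^{-\nu(v+k/2)}\le\tfrac12e^{-\nu v-(\nu a+1)S},$$
provided $\ell_0$ is large. Fix such an $\ell_0$, discard this event, and call what remains $\mathcal G$.

On $\mathcal G$, (7), (8) and (10) give
$$\ell_0S/4\le\Gamma/2<\ell_0^dn_{\ell_0}\le CS.$$
Thus $\Gamma\le CS$ and $n_{\ell_0}\ge cS$. By Harnack's inequality, each mixed $\ell_0$-cube contributes at least $c$ to $\int_K\psi^2$. This proves (a), and (11) gives (b). The same union bound gives $\mathbb P(\mathcal G)\le e^{-\nu v+CS}$.

*Step 4: proof of (c).* By (a), the symmetric decreasing rearrangement of $u$ is supported in $B_{R+C}$. By (6), (8) and the Pólya–Szegő inequality, its Rayleigh quotient for $-\frac12\Delta$ is at most $(1+O(1/R))\mu_{R+C}$. The spectral gap of the ball places it within relative $L^2$ distance $O(R^{-1/2})$ of a multiple of $\psi_{R+C}$.

Also $\|u\|_2=(1+O(1/R))\|\psi_R\|_2$, and $I=\|u\|_1+O(R^d)$ by (8). Hence $I=(1+O(R^{-1/2}))\|\psi_R\|_1$. Insert this in (6) and (9), and use (3). ∎

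## 4. The upper bound in Theorem 3

We show that most of $\partial U$ is flat on a suitable scale, and compare each flat piece with the cell problem (1).

Work on $\mathcal G$. Fix a small $\delta>0$ and put $\eta=\delta^4$. Constants $C$ do not depend on $\delta$, and $o(\cdot)$ refers to $R\to\infty$ with $m,\delta$ fixed. Define
$$L_j=\eta^{-2j}(\log R)^2\quad(0\le j\le J:=\lceil\eta^{-2}\rceil),\qquad M_0=(2+p)L_J,\qquad u_s=\min(u,s).$$

### Step 1: a good level and a centre

For $0<s\le(\log R)^3$, (6) and Proposition 4 give
$$\mathcal E(u_s)\le\tfrac p2sS+o(S),\qquad |\{0<u\le s\}|\le|U|-v+\frac{s+m}pS+o(S).\tag{12}$$
By the coarea formula and the bound $|\nabla u|\le\frac1{2p}|\nabla u|^2+\frac p2$,
$$\int_0^s\operatorname{Per}\{u>s'\}\,ds'=\int|\nabla u_s|\le(s+C)S.\tag{13}$$
In this range, (9) and the isoperimetric inequality give $\operatorname{Per}\{u>s'\}\ge S(1-C(\log R)^3/R)$. Hence
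$$\int_0^s(\operatorname{Per}\{u>s'\}-S)_+\,ds'\le CS.$$
Since $\int_{M_0}^{(\log R)^3}ds/s\to\infty$, there is a level $M\in[M_0,(\log R)^3]$ for which $E=\{u>M\}$ has perimeter at most $(1+\eta/M)S$.

We have $|E|=v+O(MS)$. The Fusco–Julin inequality and the divergence theorem therefore give a point $y$ with
$$|E\triangle B(y,R)|+|U\triangle B(y,R)|=o(R^d),\qquad \int_E\frac{d-1}{|x-y|}\,dx\ge S-\frac{C\eta S}M.\tag{14}$$
Moving $y$ by $O(1)$ changes the integral by $O(R^{d-2}\log R)$. So we may take $y\in\mathbb Z^d$, and we use it as the origin.

Let $e(x)=-x/|x|$. Integration by parts gives
$$\int e\cdot\nabla u_M=\int u_M\frac{d-1}{|x|}\ge MS-C\eta S.$$
Define the nonnegative function
$$\Theta=\tfrac12|\nabla u-pe|^2\,\mathbf 1_{\{0<u<M\}}+Vu_M^2.$$
Expand the square and use (12) and $p^2=2\nu$. The terms proportional to $M$ cancel, leaving
$$\int\Theta\le\nu(|U|-v)+\tfrac p2mS+C\eta S\le CS.\tag{15}$$

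### Step 2: a good scale

One of the $J$ layers $\{2L_{j-1}<u\le2L_j\}$ carries at most $C\eta^2S$ of $\int\Theta$. For this $j$ set $L=L_j$ and $h=\delta\sqrt L$. Apply Cauchy–Schwarz separately on this layer and on $\{0<u\le2L_{j-1}\}$, using (12) for their volumes. This gives
$$\int_{\{0<u\le2L\}}|\nabla u-pe|\le C\eta\sqrt L\,S=C\delta^3hS.\tag{16}$$

### Step 3: flat cells

For a cell $Q$, define its *exceptional set*
$$F_Q=Q\cap\Big(\{-3h\le z<0,\ u>0\}\cup\{0<z\le3h,\ u\notin(0,2L)\}\Big).$$
We construct $\mathcal N$ disjoint cells of side $L$, at integer radii over patches of size $(1+3\delta)L/R$, such that
$$|\mathcal NL^{d-1}-S|\le C\delta S,\qquad |F_Q|\le C\delta hL^{d-1}.\tag{17}$$

By (14), we can choose $r_-\in[R/3,R/2]$ and $r_+\in[2R,3R]$ so that, for all directions $\theta$ outside a set of measure $o(1)$:

(∗) $u(r_-\theta)>M$, $u(r_+\theta)=0$, and the segment joining these two points meets $U\triangle B_R$ in length at most $\delta R$.

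Define
$$q(\theta)=\int_{r_-}^{r_+}\big(|\nabla u-pe|\,\mathbf 1_{\{0<u\le2L\}}\big)(r\theta)\,dr,$$
$$k(\theta)=r_-+\frac{3L}{2p}+\frac1L\int_{r_-}^{r_+}(u_{2L}-u_L)(r\theta)\,dr.$$
By (16), $\int q\,d\theta\le C\delta^3h$. Since $e$ is radial, $|\nabla_\theta k|\le3Rq/L$ almost everywhere. Let $\bar k$ denote the mean of $k$ on each patch. Poincaré's inequality gives $\sum_{\rm patches}\int|k-\bar k|\le C\delta^3h$.

Call a direction in a patch *regular* if (∗) holds, $q\le\delta h$, and $|k-\bar k|\le\delta h$. The irregular directions have total measure at most $C\delta^2$. Retain the patches in which their proportion is at most $\delta$. This discards a proportion at most $C\delta$ of the patches.

Fix a regular $\theta$. Let $w(r)=u(r\theta)$ on $[r_-,r_+]$, and let $\rho$ be the first zero of $w$. We have
$$\int|w'+p|\,\mathbf 1_{\{0<w\le2L\}}\,dr\le q.$$
This has four consequences.

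- The upward variation of $\min(w,2L)$ is at most $q<2L$. So $w<2L$ on $[\rho,r_+]$.
- Since $\int_\rho^{r_+}w'=0$, we get $|\{r>\rho:w>0\}|\le q/p$. By (∗), $|\rho-R|\le\delta R+q/p$.
- For $0<s\le2L$ we have $\int w'\mathbf 1_{\{0<w\le s\}}=-s$, so $|\{0<w\le s\}|$ is within $q/p$ of $s/p$. Averaging over $s\in[L,2L]$ gives $|k-\rho|\le2q/p$.
- For $r\le\rho$ we have $\min(w(r),2L)\le p(\rho-r)+q$. So $0<w<2L$ on $[\rho-4h,\rho)$.

Over each retained patch, place the cell at radius $\lfloor\bar k\rfloor$. This radius lies in $[(1-2\delta)R,(1+2\delta)R]$, so each cell lies in its cone and the cells are disjoint.

In a cell, $z=\lfloor\bar k\rfloor-|x|+O(L^2/R)$. On a regular ray this reads $z=\rho-r+O(\delta h)$. Thus regular rays meet $F_Q$ in length at most $C\delta h$, and irregular rays meet it in length at most $Ch$. This proves (17).

### Step 4: comparison with the cell problem

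By (17) and averaging, there is an integer $h_Q\in[h,2h]$ such that
$$\big|F_Q\cap\{\,||z|-h_Q|\le a\}\big|\le C\delta L^{d-1}.\tag{18}$$
Define
$$g(x)=h_Q\min\Big\{1,\Big(\frac{\operatorname{dist}(x,Q^c)}{\delta L}-1\Big)_+\Big\},\qquad f_\pm=p(z-a\pm g)_+,$$
$$W_Q=\{x\in Q:|z+a|<g\},\qquad T_Q=\{x\in Q:z\ge g-a\}.$$
The function $g$ is $1$-Lipschitz, vanishes within distance $a$ of $\partial Q$, and satisfies $\int|\nabla g|^2\le C\delta L^{d-1}$. The first two properties imply:

(i) Obstacles centred in $W_Q$ lie in $Q$ and miss $\{f_->0\}$.

(ii) Obstacles centred in $Q\setminus(W_Q\cup T_Q)$ or in $\{z<0\}\setminus Q$ miss $\{f_+>0\}$.

Set
$$Y_Q=\nu\Big(|T_Q|-\frac{L^d}2\Big)+\inf_{\substack{f\in H^1(Q)\\ f_-\le f\le f_+}}\int_Q\Big[\frac12\big(|\nabla f|^2-|\nabla\phi|^2\big)+V_{\Pi\cap W_Q}f^2\Big].$$
For deterministic $Q$ and $h_Q$, this depends only on $\Pi\cap W_Q$. If $T_Q$ is empty, (i) and (ii) show that the copy of $H_L$ in $Q$ is at most the infimum above. Since $T_Q$ and $W_Q$ are disjoint, independence gives
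$$\mathbb Ee^{-Y_Q}\le Z_L.\tag{19}$$

We now bound $Y_Q$ in our configuration, using the competitor $f=\max\{f_-,\min(u,f_+)\}$. Since $f=\phi$ near $\partial Q$, we have $\int_Q\partial_zf=\int_Q\partial_z\phi$. Completing the square gives
$$Y_Q\le\int_Q\Big[\tfrac12|\nabla f-pe_Q|^2\mathbf 1_{\{f>0\}}+V_{\Pi\cap W_Q}f^2\Big]+\nu\big(|T_Q|-|Q\cap\{f>0\}|\big)-\nu aL^{d-1}.$$

*The integral.* Note that $f\le f_+<M$ on $Q$. Almost everywhere on $\{f>0\}$, either $f=u$ and $\nabla f=\nabla u$, or $\nabla f-pe_Q=\pm p\nabla g$. By (i), $V_{\Pi\cap W_Q}f^2\le Vu_M^2$. Also $|e-e_Q|\le CL/R$ on $Q$. So the integral is at most
$$\int_Q\Theta+C\delta L^{d-1}+\frac{CL}R\int_Q|\nabla u_M|.$$

*The volume term.* A point of $T_Q\cup(U\cap W_Q)$ at which $f=0$ satisfies $||z|-g|\le a$. If $g=h_Q$ there, the point lies in the set in (18). The remaining such points lie within $2\delta L$ of the lateral boundary, and have total volume at most $C\delta L^{d-1}$. Therefore
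$$|Q\cap\{f>0\}|\ge|T_Q|+|U\cap W_Q|-C\delta L^{d-1}.$$

Put $\mathcal W=\bigcup_QW_Q$. Summing over cells and using (13), (15) and (17), we obtain
$$\sum_QY_Q\le\nu(|U\setminus\mathcal W|-v)-\nu aS+\tfrac p2mS+C\delta S.\tag{20}$$

### Step 5: little entropy remains outside $\mathcal W$

In each cell set $\chi=\chi_1(x')(1-2|z|/h)_+$, and set $\chi=0$ elsewhere. Here $0\le\chi_1\le1$ is $(\delta L)^{-1}$-Lipschitz, vanishes within $3\delta L$ of the lateral boundary, and equals $1$ beyond distance $4\delta L$. Then $|\nabla\chi|\le C/h$ and $\|\nabla\chi\|_2^2\le CS/h$. Obstacles centred outside $\mathcal W$ miss the support of $\chi$.

Let $\sigma$ equal $1$ on $[0,2L]$, vanish on $[M,\infty)$, and be linear in between. Test the eigenvalue equation against $\chi\sigma(u)$. Since $\sigma'\le0$ and $\lambda\ge0$,
$$\int V\psi\chi\ge-\frac12\int\sigma(u)\nabla\psi\cdot\nabla\chi.$$
By (6) and (15), $\|\sigma(u)(\nabla\psi-pe\mathbf 1_U)\|_2^2\le CS$. So replacing $\nabla\psi$ by $pe_Q\mathbf 1_U$ costs $o(S)$. By (17), replacing $\sigma(u)\mathbf 1_U$ by $\mathbf 1_{\{z>0\}}$ then costs at most $C\delta S$. Hence
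$$\int V\psi\chi\ge\frac p2\sum_Q\int\chi_1\,dx'-C\delta S\ge\frac p2S-C\delta S.$$
Comparing with Proposition 4(c) gives
$$\int V\psi(1-\chi)\le C\delta S.\tag{21}$$

Consider the tree of dyadic cubes of side at least $1$ that meet both $U$ and $\Pi\setminus\mathcal W$. By (7) and (21), it has at most $Ce^{C\ell}\delta S$ members of side $\ell$. Using Proposition 4(b) for the larger scales, its size is at most $C(e^{C\ell}\delta+\ell^{-1/3})S$ for every fixed large $\ell$. Choosing $\ell=\ell(\delta)\to\infty$ slowly, the size is at most $\varepsilon S$, where $\delta\le\varepsilon=\varepsilon(\delta)\to0$ as $\delta\to0$.

Take the maximal dyadic cubes of side at least $1$ outside this tree, and keep those that meet $U$. Let $A$ be their union with $\mathcal W$ removed. Then $A$ is empty and $|U\setminus\mathcal W|\le|A|+\varepsilon S$. So (20) yields
$$\Pi\cap A=\emptyset,\qquad \sum_QY_Q\le\nu(|A|-v)-\nu aS+(\tfrac p2m+C\varepsilon)S.\tag{22}$$

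### Step 6: conclusion

The cells and the sets $W_Q$ are determined by $y$, $j$, the retained patches, and two integers of size $O(R)$ per patch. There are at most $CS/(\log R)^2$ patches, so these data take $e^{o(S)}$ values. Given them, the coding bound leaves at most $e^{C\varepsilon S}$ choices for $A$.

Fix all these data. The sets $A$ and $W_Q$ are then deterministic and disjoint. By independence, the exponential Markov inequality and (19), the probability of (22) is at most
$$\exp\big\{-\nu v-\nu aS+(\tfrac p2m+C\varepsilon)S\big\}\,Z_L^{\mathcal N}.$$
By (1) and (17), $\mathcal N\log Z_L\le\nu(\kappa+a)S+C\delta S$. Summing over the data gives
$$\log\mathbb P(\mathcal G)\le-\nu v+\nu\kappa S+(\tfrac p2m+C\varepsilon)S.$$
The event discarded in Proposition 4 is negligible because $\kappa\ge-a$. Let $R\to\infty$, then $\delta\to0$, then $m\to0$. This proves Theorem 3. ∎

## 5. Consequences of Theorem 3

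### Strict monotonicity of $\kappa$

Let $0<b'<b$, and take $\Lambda\asymp R^{d+4}$ and $m=1$. By Theorem 3 and Proposition 4,
$$\log\mathbb P(\mathcal G)=-\nu v+\nu\kappa(b)S+o(S).$$
On $\mathcal G$, use $\psi$ as a test function for the potential $b'\mathbf 1_K$. By Proposition 4(a), the principal eigenvalue for this potential is at most
$$\mu_R-c(b-b')R^{-3}\le\mu_{R+c'(b-b')}.$$
Theorem 3 for $b'$ now gives $\kappa(b')\ge\kappa(b)+c'(b-b')$.

### Proof of (2)

Put $\bar b=b(1-e^{-\nu\omega_da^d})$, $s=(2\bar b)^{-1/2}$ and $r=R-s+2\varepsilon s$. Condition on $B_{r+a}$ being empty. Then $V=0$ on $B_r$, and $V$ has conditional mean at most $\bar b$ elsewhere.

Take the test function equal to $\psi_{r+s}$ on $B_r$. Continue its boundary value outwards with the factor $e^{-(|x|-r)/s}$, and cut it off near $|x|=3R/2$. Its expected energy outside $B_r$ is at most
$$(ps)^2\Big(\frac1{2s^2}+\bar b\Big)\frac s2\,S+o(S)=\nu sS+o(S).$$
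Up to $o(S)$, this equals the Dirichlet energy of the part of $\psi_{r+s}$ that was replaced.

By Markov's inequality and (3), with conditional probability bounded away from zero the Rayleigh quotient is at most $\mu_{r+s}(1+(2\varepsilon s+o(1))/R)\le\mu_R$. Theorem 3 gives $\kappa\ge s-a-2\varepsilon s$. Let $\varepsilon\to0$.

### The eigenvalue in a large box

Write $\lambda[\ell]=\lambda((-\ell,\ell)^d)$ and $\rho_\ell=R_0(\log\ell)^{1/d}$.

**Proposition 5.** *For $d\ge2$, almost surely $\lambda[\ell]=\lambda_d(\rho_\ell+\kappa+o(1))^{-2}$.*

**Proof.** For $R=\rho_\ell+\kappa\pm\varepsilon$, the probabilities in Theorem 3 equal $\ell^{-d}e^{\mp\nu\varepsilon S+o(S)}$.

Take the minus sign. The box contains $c(\ell/R)^d$ balls of radius $2R$ with independent environments. Hence
$$\mathbb P(\lambda[\ell]>\mu_R)\le\exp(-e^{\nu\varepsilon S/2}).$$

Take the plus sign and $\Lambda\asymp R^{d+4}$. Let $\zeta$ be a smooth bump supported in $(-\Lambda/8,\Lambda/8)^d$, with $\|\zeta\|_2=1$ and $\|\nabla\zeta\|_2\le C/\Lambda$. We have the localisation identity
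$$\int\mathcal E\big(f\,\zeta(\cdot-x)\big)\,dx=\mathcal E(f)+\tfrac12\|\nabla\zeta\|_2^2\|f\|_2^2.$$
So one of $O(\ell^d)$ lattice-centred cubes $D$ of side $\Lambda/2$ has $\lambda(D)\le\lambda[\ell]+C\Lambda^{-2}$. Each such cube embeds in $\mathbb T$, and $\Lambda^{-2}=o(R^{-3})$. Hence
$$\mathbb P(\lambda[\ell]\le\mu_{R+\varepsilon})\le e^{-\nu\varepsilon S/2}.$$

Both bounds are summable along $\ell=2^k$, since then $S\asymp k^{1-1/d}$. Conclude by Borel–Cantelli and monotonicity, using $\rho_{2\ell}-\rho_\ell\to0$. ∎

## 6. The branching process

**Lemma 6.** *Let $d\ge1$, and let $\ell_n$ be deterministic with $\sqrt n\le\ell_n=o(n)$ for large $n$. Almost surely, for all large integers $n$,*
$$(\beta_2-\lambda[\ell_n])n-C\ell_n\le\log N_n\le\log E^\omega N_n+2\log n\le(\beta_2-\lambda[n])n+C\log n.$$

**Proof.** Arbitrarily large empty balls exist, so $\lambda[\ell]\to0$ almost surely.

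*Upper bounds.* The middle inequality follows from Markov's inequality and Borel–Cantelli. For Brownian motion $X$, the first moment formula reads
$$E^\omega N_n=e^{\beta_2n}\,\mathbf E_0\,e^{-\int_0^nV(X_s)ds}.$$
Use the heat kernel for the first unit of time and the $L^2$ semigroup bound afterwards. This gives
$$\mathbf E_0\big[e^{-\int_0^nV(X_s)ds};\ X_{[0,n]}\subset(-\ell,\ell)^d\big]\le C\ell^{d/2}e^{-(n-1)\lambda[\ell]}.\tag{23}$$
The probability of leaving $(-n,n)^d$ by time $n$ is at most $Ce^{-n/2}$. The last inequality of the lemma follows.

*A second moment estimate.* Let $D$ be a ball or cube with $\lambda(D)\le\beta_2/4$. Let $\varphi$ be its ground state, normalised to have maximum $1$, and put $\gamma=\beta_2-\lambda(D)$. Define
$$\mathcal M_t=e^{-\gamma t}\sum_i\varphi(X_i(t)),$$
where the sum is over particles whose ancestral lines have stayed in $D$. Started from $x$, this is a martingale with mean $\varphi(x)$.

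Let $P_t^D$ be the mean semigroup of the killed branching process. Since $\varphi^2\le\varphi$ and $P_t^D\varphi=e^{\gamma t}\varphi$, the second moment formula gives
$$E_x^\omega\mathcal M_t^2\le e^{-2\gamma t}P_t^D\varphi^2(x)+2\beta_2\int_0^te^{-2\gamma s}P_s^D\varphi^2(x)\,ds\le4\varphi(x).$$
By the Paley–Zygmund inequality,
$$P_x^\omega\big(\mathcal M_t\ge\varphi(x)/2\big)\ge\varphi(x)/16\qquad(0\le t\le\infty).\tag{24}$$

*Initial exponential growth.* Fix $r$ with $\mu_r\le\beta_2/4$, and let $\mathcal C=\{x:B(x,r)\cap K=\emptyset\}$. A tagged line of descent $X$ is a Brownian motion independent of $\Pi$. Under the joint law, $T^{-1}\int_0^T\mathbf 1_{\mathcal C}(X_s)\,ds$ has constant positive mean. Its variance is at most
$$T^{-2}\int_0^T\!\!\int_0^T\mathbf P(|X_s-X_{s'}|\le2r+2a)\,ds\,ds'\to0.$$
So almost surely the line spends infinite time in $\mathcal C$, and hence branches there infinitely often. The resulting side trees are conditionally independent. Apply (24) to each, with $t=\infty$ and $D$ the ball of radius $r$ around its birthplace. It follows that almost surely $N_t\ge e^{\beta_2t/2}$ for all large $t$.

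*Lower bound.* Put $\ell=\ell_n$ and $D=(-\ell,\ell)^d$. By a first moment bound and Borel–Cantelli, for large $n$ all particles at time $\ell$ lie in $B_{C\ell}$. There are at least $e^{\beta_2\ell/2}$ of them.

At a maximum point $x_0$ of $\varphi$ we have $1\le e^{\lambda[\ell]}\mathbf E_{x_0}\varphi(X_1)$. Hence $|\{\varphi\ge1/2\}|\ge c$. For a large constant $C'$, a Brownian motion started in $B_{C\ell}$ lies in this set at time $C'\ell$ with probability at least $e^{-\beta_2\ell/4}$.

By (24), each particle in $B_{C\ell}$ at time $\ell$ therefore has probability at least $e^{-\beta_2\ell/4}/32$ of leaving at least $\frac14e^{\gamma(n-(1+C')\ell)}$ descendants at time $n$. These events are conditionally independent. The probability that $e^{\beta_2\ell/2}$ such particles all fail is at most $\exp(-e^{\beta_2\ell/4}/32)$, which is summable in $n$. ∎

### Proof of Theorem 1

Take $\ell_n=n/(\log n)^2$. Since $d\ge2$, we have $\rho_{\ell_n}-\rho_n\to0$ and $\ell_n=o(n(\log n)^{-3/d})$. By Proposition 5, both $\lambda[\ell_n]$ and $\lambda[n]$ equal
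$$\frac{c(d,\nu)}{(\log n)^{2/d}}-\frac{2\lambda_d\kappa R_0^{-3}+o(1)}{(\log n)^{3/d}}.$$
Lemma 6 gives the expansions of $\log N_n$ and $\log E^\omega N_n$. Both quantities are nondecreasing in time, so the expansions extend to real $t$. The assertions about $\kappa$ were proved in §3 and §5. ∎

### Proof of Theorem 2

Let $G(\ell)$ be the length of the longest gap of $\Pi$ that meets $(-\ell,\ell)$. By the classical Borel–Cantelli estimates for maxima of independent exponential variables,
$$\vartheta(\ell):=\frac{\nu G(\ell)-\log\ell}{\log\log\ell}$$
almost surely has lower limit $0$ and upper limit $1$. For large $\ell$,
$$\frac{\pi^2}{2(G(\ell)+C)^2}\le\lambda[\ell]\le\frac{\pi^2}{2(G(\ell/2)-2a)^2}.\tag{25}$$

The upper bound comes from a test function in the longest gap. For the lower bound, let $\mu\le b/2$ and estimate $\mathcal E(f)-\mu\|f\|_2^2$ gap by gap. Gaps shorter than $2a$ contribute a nonnegative amount. In a longer gap, an end piece, say $[0,a]$, contributes at least $cf(a)^2$. This dominates the energy of a linear ramp from $0$ to $f(a)$ of sufficiently large constant length. Replace both end pieces by such ramps and apply the Dirichlet Poincaré inequality. This proves (25). The same bounds hold for the potential $V/2$.

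Put $\ell_n=n/(\log n)^3$ and $\ell=\ell_n(\log\log n)^2$. We claim that
$$\log E^\omega N_n\le(\beta_2-\lambda[2\ell])n+C\log n.\tag{26}$$
Paths that stay in $(-2\ell,2\ell)$ are covered by (23). Paths that leave $(-n,n)$, or oscillate by $\ell$ during some interval $[k,k+1]\subset[0,n]$, have probability at most $Ce^{-n/2}$. Every remaining path has $|X_k|\ge\ell$ for some integer $1\le k\le n$.

For these paths we use an Agmon weight. Let $w(x)$ be $\sqrt b$ times the length of the part of $K$ between $0$ and $x$. Then $\frac12w'^2=V/2$, and $w(\pm\ell)\ge c\ell$ by the ergodic theorem. Let $P_t$ be the Dirichlet semigroup of $\frac12\Delta-V$ on $(-n,n)$, and let $\lambda'$ be the principal eigenvalue there for $V/2$. Differentiating the squared norm in $t$ gives
$$\|e^wP_tf\|_2\le e^{-t\lambda'}\|e^wf\|_2.$$
Use this on $[1,k]$ and the unweighted bound on $[k,n]$, and sum over $k$. The remaining paths contribute at most $Cn^{3/2}e^{-c\ell-(n-1)\lambda'}$. By (25), $n\lambda'\ge n\lambda[2\ell]-o(\ell)$. This proves (26).

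Since $c(1,\nu)=\pi^2\nu^2/2$, Lemma 6, (25) and (26) give
$$-\pi^2\nu^2\big(3-\vartheta(\ell_n/2)\big)-o(1)\le\frac{(\log n)^3}{\log\log n}\,\Xi_n\le-\pi^2\nu^2\big(3-\vartheta(2\ell)\big)+o(1).$$
Both arguments of $\vartheta$ tend to infinity with bounded increments. Since $G$ is monotone, $\vartheta$ has lower limit $0$ and upper limit $1$ along each of them. This proves the theorem for integer times, and monotonicity of $N_t$ extends it to real times. ∎

## References

[B] *Strong law of large numbers for a branching random walk among Bernoulli traps*, arXiv:2501.10329.

[C] R. Cerf, *The Wulff Crystal in Ising and Percolation Models*, Lecture Notes in Math. 1878, Springer, 2006.

[DFSX] J. Ding, R. Fukushima, R. Sun, C. Xu, *Geometry of the random walk range conditioned on survival among Bernoulli obstacles*, arXiv:1806.08319.

[E] J. Engländer, *Quenched law of large numbers for branching Brownian motion in a random medium*, Ann. Inst. H. Poincaré Probab. Statist. 44 (2008); arXiv:0806.2512.

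[F] R. Fukushima, *From the Lifshitz tail to the quenched survival asymptotics in the trapping problem*, Electron. Commun. Probab. 14 (2009), 435–446.

[FJ] N. Fusco, V. Julin, *A strong form of the quantitative isoperimetric inequality*, Calc. Var. Partial Differential Equations 50 (2014), 925–937.

[L] T. C. Lubensky, *Fluctuations in random walks with random traps*, Phys. Rev. A 30 (1984), 2657.

[O1] M. Öz, *Branching Brownian motion in an expanding ball and application to the mild obstacle problem*, arXiv:2106.00575.

[O2] M. Öz, *Branching Brownian motion under soft killing*, arXiv:2307.02957.

[S] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*, Springer, 1998.
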